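\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Yaglom limits of branching processes in L\'evy\\ and i.i.d.\ random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider subcritical continuous-state branching processes with a general branching mechanism in a L\'evy environment, and subcritical Galton-Watson processes in an i.i.d.\ environment. If the environment is non-lattice and has a finite exponential moment of some positive order, we prove that the Yaglom limit exists in total variation and is the same for all initial states. The reproduction law needs no moment beyond its mean. We also find all quasi-stationary distributions and their domains of attraction. In a lattice environment there is still a common Yaglom limit in the intermediately and strongly subcritical regimes, but under a mild moment condition there is none in the weakly subcritical regime. This answers a question of Bansaye.
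\end{abstract}

\section{Introduction}

A Galton-Watson process in random environment (GWRE), as defined by Smith and Wilkinson \cite{SW}, is driven by i.i.d.\ random probability generating functions $f,f_1,f_2,\dots$ through
\[
\E\big[x^{Z_n}\mid Z_0,\dots,Z_{n-1};\,f_1,f_2,\dots\big]=f_n(x)^{Z_{n-1}},\qquad x\in[0,1].
\]
It is subcritical if $\E\log f'(1)<0$. A subcritical GWRE is strongly, intermediately or weakly subcritical according as $\E[f'(1)\log f'(1)]$ is negative, zero or positive. Write $\P^z$ for the law of the process started from $z$. The Yaglom limit from $z$ is
\begin{equation}\label{yaglom}
\lim_{t\to\infty}\P^z(Z_t\in\cdot\mid Z_t>0).
\end{equation}
Geiger et al.\ \cite{GKV} proved its existence for $z=1$, with a separate argument and separate moment assumptions in each regime; see also Afanasyev et al.\ \cite{ABKV}. Bansaye \cite[Theorem 7]{Ban} treated general $z$. He showed that the limit does not depend on $z$ in the strongly and intermediately subcritical regimes. For the weakly subcritical regime he asked whether it depends on $z$, and whether the functional equation that it satisfies has a unique solution.

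In the continuous-state setting, the decay of the survival probability was found in \cite{BH,PP1,LX} for stable branching mechanisms, and by Cardona-Tob\'on and Pardo \cite{CP1,CP2} for wider classes. Li, Zheng and Zhou \cite[Theorem 1.1]{LZZ} computed \eqref{yaglom} for a stable mechanism in a Brownian environment and found it to be independent of $z$ in all three regimes. They suggested that the same might be true of GWREs. For the same model, Li \cite{Li} then determined all quasi-stationary distributions and their domains of attraction. Both papers rest on explicit formulas that are special to this model. Here we treat general mechanisms and general L\'evy environments, as well as GWREs. It turns out that the answer to Bansaye's question is decided by whether the environment is lattice.

Let $(\xi_t)_{t\ge0}$ be a L\'evy process with $\xi_0=0$, and let
\[
\psi(\lambda)=c_0\lambda^2+\int_0^\infty(\e^{-\lambda x}-1+\lambda x)\,\pi(\d x),
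\qquad c_0\ge0,\quad \int_0^\infty (x\wedge x^2)\,\pi(\d x)<\infty .
\]
A linear term in the branching mechanism is counted as part of the drift of $\xi$. We assume Grey's condition $\int_1^\infty\d\lambda/\psi(\lambda)<\infty$, which is what makes extinction in finite time possible. The continuous-state branching process in the L\'evy environment $\xi$ (CBLRE) was constructed by He et al.\ \cite{HLX} and by Palau and Pardo \cite{PP2}. It is a Markov process $(Z_t)_{t\ge0}$ on $[0,\infty)$ such that
\begin{equation}\label{laplace}
\E^z[\e^{-\lambda Z_t}\mid\xi]=\e^{-zu_t(\lambda)},
\end{equation}
where $u_t(\lambda)=w(0)$ and $w$ is the unique positive solution of
\begin{equation}\label{ode}
w(t')=\lambda\e^{\xi_t}-\int_{t'}^t\e^{\xi_y}\psi\big(\e^{-\xi_y}w(y)\big)\,\d y,\qquad 0\le t'\le t.
\end{equation}
The model of \cite{LZZ,Li} is the case $\psi(\lambda)=c\lambda^{1+\beta}$, $\xi_t=\sigma B_t+{\bf m}t$.

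From now on $Z$ is either such a CBLRE, or a GWRE with $0<f'(1)<\infty$ a.s.\ and $\P(f''(1)>0)>0$. The value $f''(1)=\infty$ is allowed. For a GWRE, times and states are integers. Put
\[
X=\xi_1\quad\text{or}\quad X=\log f'(1),\qquad\qquad \phi(s)=\E\e^{sX}.
\]
We assume that $X$ is not a constant and that
\begin{equation}\label{sub}
\rho:=\min_{0\le s\le1}\phi(s)<1 .
\end{equation}
Condition \eqref{sub} says that $\phi(s)<\infty$ for some $s>0$ and $\E X\in[-\infty,0)$. The minimum is attained at a unique $\theta\in(0,1]$, and $\phi$ is continuous and strictly decreasing on $[0,\theta]$. The case $\theta<1$ is the \emph{weakly subcritical} regime. The case $\theta=1$ consists of the \emph{intermediately} and \emph{strongly subcritical} regimes. We call $X$ \emph{lattice} if $\P(X\in a+d\mathbb Z)=1$ for some $a\in\mathbb R$ and $d>0$. For a CBLRE this happens only if $\xi$ is a drift plus a compound Poisson process with jumps in $d\mathbb Z$.

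For a probability measure $\mu$ on $(0,\infty)$ let $\mu_t=\P^\mu(Z_t\in\cdot\mid Z_t>0)$. If $\mu_t=\mu$ for all $t$, then $\mu$ is a quasi-stationary distribution (QSD). Our main result is the following.

\begin{theorem}\label{main}
Suppose that $X$ is non-lattice or that $\theta=1$. Then there is a QSD $\nu$ with $\P^\nu(Z_t>0)=\rho^t$ such that, for every $z>0$,
\[
\lim_{t\to\infty}\big\|\P^z(Z_t\in\cdot\mid Z_t>0)-\nu\big\|_{\rm TV}=0 .
\]
Moreover, $\nu$ is the only probability measure on the positive states whose Laplace transform $\mathcal L$ (for a CBLRE), or generating function $G$ (for a GWRE), satisfies
\begin{equation}\label{funct}
\E\mathcal L(u_1(\lambda))=\rho\mathcal L(\lambda)+1-\rho,\qquad\text{respectively}\qquad \E G(f(x))=\rho G(x)+1-\rho .
\end{equation}
\end{theorem}

In the remaining case the conclusion fails.

\begin{theorem}\label{lattice}
Suppose that $X$ is lattice and $\theta<1$. Assume, for some $\kappa>0$, that $\phi(\theta+\kappa)<\infty$ and that
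\[
\psi(\lambda)=O(\lambda^{1+\kappa})\ \text{ as }\lambda\downarrow0\quad\text{(CBLRE)},\qquad\quad \E[f''(1)^\kappa]<\infty\quad\text{(GWRE)}.
\]
Then no probability measure on $(0,\infty)$ is the weak limit \eqref{yaglom} for all $z\in\{1,2,\dots\}$.
\end{theorem}

The proof of Theorem \ref{main} also handles arbitrary initial laws. Define
\begin{align*}
\cD_s&=\Big\{\mu:\ \lim_{x\to\infty}\frac{-\log\mu((x,\infty))}{\log x}=s\Big\},\qquad 0<s<\theta,\\
\cD_\theta&=\Big\{\mu:\ \int x^p\,\mu(\d x)<\infty\ \text{ for all }p\in(0,\theta)\Big\}.
\end{align*}

\begin{theorem}\label{qsd}
Suppose that $X$ is non-lattice. For each $s\in(0,\theta]$ there is exactly one QSD $\nu_s$ with $\P^{\nu_s}(Z_t>0)=\phi(s)^t$. There are no other QSDs, and $\nu_\theta=\nu$. If $\mu\in\cD_s$, then $\mu_t\to\nu_s$ in total variation. If $\mu$ lies in none of the sets $\cD_s$, then $\mu_t$ does not converge weakly to a probability measure on $(0,\infty)$.
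\end{theorem}

For a stable mechanism in a Brownian environment, Theorem \ref{qsd} is due to Li \cite{Li}, and the form of the sets $\cD_s$ comes from that paper. For a stable mechanism there is a formula in any non-lattice environment. Let $\Q_s$ be the Esscher transform, under which $\xi$ is a L\'evy process whose law up to time $t$ has density $\e^{s\xi_t}\phi(s)^{-t}$ with respect to $\P$. Write $\E_s$ for its expectation.

\begin{corollary}\label{stable}
Let $\psi(\lambda)=c\lambda^{1+\beta}$ with $c>0$ and $\beta\in(0,1]$, let $X$ be non-lattice, and put $I=c\beta\int_0^\infty\e^{\beta\xi_t}\d t$. Then
\begin{equation}\label{formula}
\int\e^{-\lambda x}\,\nu_s(\d x)=1-\frac{\E_s[(\lambda^{-\beta}+I)^{-s/\beta}]}{\E_s[I^{-s/\beta}]},\qquad 0<s<\theta,
\end{equation}
and $\mathcal L(\lambda)$ is the limit of this expression as $s\uparrow\theta$.
\end{corollary}

\begin{remark}
Let $\xi_t=\sigma B_t+{\bf m}t$ with ${\bf m}<0$, so that $\theta=1\wedge(-{\bf m}/\sigma^2)$. By Dufresne's identity \cite{Duf}, the variable $2c/(\beta\sigma^2I)$ has under $\Q_s$ the Gamma law with shape $b=-2({\bf m}+s\sigma^2)/(\beta\sigma^2)$ and scale $1$. Hence \eqref{formula} equals
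\[
1-y^{\,b+s/\beta}\,U(b+s/\beta,\,1+b,\,y),\qquad y=2c\lambda^\beta/(\beta\sigma^2),
\]
where $U$ is Kummer's function of the second kind. Letting $s\uparrow\theta$ gives \cite[Theorem 1.1]{LZZ}.
\end{remark}

\begin{remark}
In the weakly subcritical regime, Bansaye \cite{Ban} assumes among other things that $\phi(1)<\infty$ and $\E[f''(1)f'(1)^{\theta-1}]<\infty$. By the Cauchy--Schwarz inequality these imply the moment conditions of Theorem \ref{lattice}. In his setting, therefore, there is a Yaglom limit independent of the initial state \emph{if and only if} $\log f'(1)$ is non-lattice. For example, take geometric offspring laws with means $2,1,\frac12$, chosen with probabilities $\frac14,\frac14,\frac12$. Then $\theta=\frac12$. The limits \eqref{yaglom} exist by \cite{GKV,Ban}, and by Theorem \ref{lattice} they are not all equal.
\end{remark}

\begin{remark}
Condition \eqref{sub} is necessary. If $\rho=1$ and $\P^1(Z_1=0)>0$, then there is no $\mu$ for which $\mu_t$ converges to a probability measure on $(0,\infty)$; see Lemma \ref{limit}. In the lattice case we do not classify the QSDs, and we do not know whether the moment conditions of Theorem \ref{lattice} can be removed.
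\end{remark}

\section{Proofs}

Let $\cC$ be the set of bounded, continuous, concave, nondecreasing functions $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$ and $g\not\equiv0$. We put $g(\infty)=\lim_{v\to\infty}g(v)$. The set $\cC$ is closed under composition. Each $g\in\cC$ is positive on $(0,\infty]$ and satisfies
\begin{equation}\label{conc}
(1\wedge a)\,g(v)\le g(av)\le(1\vee a)\,g(v),\qquad a,v>0 .
\end{equation}
For $z>0$ let $g_z(v)=1-\e^{-zv}$ in the case of a CBLRE, and $g_z(v)=1-((1-v)^+)^z$ in the case of a GWRE. Put $g_0=0$. For a probability measure $\mu$ on the positive states, the function $g_\mu=\int g_z\,\mu(\d z)$ belongs to $\cC$, determines $\mu$, and has $g_\mu(\infty)=1$. Define the random map
\[
F(v)=u_1(v)\quad\text{(CBLRE)},\qquad\quad F(v)=1-f((1-v)^+)\quad\text{(GWRE)},
\]
and the operator $Pg(v)=\E g(F(v))$. The next proposition collects the facts about the two models that we use. The letter $C$ denotes constants that may change from line to line.

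\begin{proposition}\label{dual}
For every initial law $\mu$ and every $n\ge0$,
\begin{equation}\label{duality}
P^ng_\mu=\P^\mu(Z_n>0)\,g_{\mu_n}.
\end{equation}
Moreover:
\begin{itemize}
\item[\rm(a)] almost surely $F\in\cC$ and $F'(0)=\e^X$;
\item[\rm(b)] $\E F(\infty)^s<\infty$ whenever $s>0$ and $\phi(s)<\infty$;
\item[\rm(c)] $\P(F(v)<\e^Xv)>0$ for every $v>0$.
\end{itemize}
\end{proposition}

\begin{proof}
In both models $\E^zg_{Z_1}(v)=\E g_z(F(v))$. The Markov property and induction give $\E^\mu g_{Z_n}(v)=P^ng_\mu(v)$, which is \eqref{duality}. For a GWRE, (a)--(c) are immediate.

For a CBLRE, $F$ is concave and nondecreasing by \eqref{laplace}. The function $\bar\psi(\lambda)=\psi(\lambda)/\lambda$ is positive and nondecreasing, with $\bar\psi(0+)=0$. By \eqref{ode} with $t=1$ and $\lambda=v$,
\begin{equation}\label{Fexp}
F(v)=v\e^X\exp\Big\{-\int_0^1\bar\psi\big(\e^{-\xi_t}w(t)\big)\,\d t\Big\},\qquad 0<w(t)\le v\e^X .
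\end{equation}
This gives $F'(0)=\e^X$ and (c). Let $K=\exp(\sup_{t\le1}\xi_t)$. Then $w'\ge w\bar\psi(w/K)=K\psi(w/K)$ almost everywhere, so $\int_{w(0)/K}^\infty\d\lambda/\psi(\lambda)\ge1$. Grey's condition now yields
\begin{equation}\label{Finf}
F(\infty)\le C\exp\Big(\sup_{t\le1}\xi_t\Big).
\end{equation}
This completes (a). Part (b) follows from \eqref{Finf} and Doob's $L^2$ inequality for the martingale $\e^{s\xi_t/2}\phi(s/2)^{-t}$.
\end{proof}

Let $F_1,F_2,\dots$ be independent copies of $F$, and put
\[
X_n=\log F_n'(0),\qquad S_n=X_1+\dots+X_n,\qquad V_n=F_n\circ\dots\circ F_1 .
\]
Then $P^ng(v)=\E g(V_n(v))$, and concavity gives
\begin{equation}\label{Vbound}
V_n(v)\le v\e^{S_n},\qquad V_n(\infty)\le F_1(\infty)\,\e^{S_n-S_1}.
\end{equation}
For $s\in(0,\theta]$ we also write $\Q_s$ and $\E_s$ for the law and expectation under which the $F_n$ are i.i.d.\ with density $\e^{sX}/\phi(s)$ relative to their original law. We have $\E_s\e^{-sX}<\infty$, and $\E_s\e^{-\eps X}=\phi(s-\eps)/\phi(s)\ge1$ for $0<\eps<s$. Applying monotone convergence to $(\e^{-\eps X}-1)/\eps$ shows that
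\begin{equation}\label{drift}
\E_s|X|<\infty,\qquad \E_sX\le0 .
\end{equation}

The proofs of Theorems \ref{main} and \ref{qsd} do not use the exact asymptotics of the survival probability. In Section \ref{secratio} we prove only that $P^{n+1}g/P^ng$ converges. To do so we replace a block of the environment by a longer block that has almost the same effect. This adapts ideas from the ratio limit theorems of Kingman and Orey \cite{KO} for Markov chains and of Kesten \cite{Kes} for self-avoiding walks. It follows that every limit point of $g_{\mu_n}$ is an eigenfunction of $P$. In Section \ref{secunique} we show that this eigenfunction is unique, and Section \ref{seclimits} combines the two facts. Theorem \ref{lattice} is proved separately in Section \ref{seclattice}.

\subsection{A ratio limit theorem}\label{secratio}

For $0<s<\theta$, let $\cC_s$ be the set of $g\in\cC$ with $\lim_{v\downarrow0}\log g(v)/\log v=s$. Let $\cC_\theta$ be the set of $g\in\cC$ with $\liminf_{v\downarrow0}\log g(v)/\log v\ge\theta$. In both cases $g\in\cC_s$ implies
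\begin{equation}\label{gup}
g(v)\le C_pv^p\qquad\text{for all }v>0\text{ and }p\in(0,s).
\end{equation}
We start with a lower bound on the exponential scale. For the survival probability of a GWRE, the rate $\rho$ goes back to Dekking \cite{Dek}.

\begin{lemma}\label{lower}
Let $v\in(0,\infty]$. For every $g\in\cC$ we have $\liminf_n(P^ng(v))^{1/n}\ge\rho$, even if \eqref{sub} fails. For $g\in\cC_s$ we have $\liminf_n(P^ng(v))^{1/n}\ge\phi(s)$.
\end{lemma}

\begin{proof}
Suppose that $p\in(0,1]$ and $g(w)\ge cw^p$ on $[0,1]$ for some $c>0$. We show that
\begin{equation}\label{lowp}
\liminf_n(P^ng(v))^{1/n}\ge\min_{[0,p]}\phi .
\end{equation}
The choice $p=1$ is always allowed, and it gives the first claim and the case $s=\theta$. For $s<\theta$ every $p\in(s,\theta)$ is allowed, and we let $p\downarrow s$.

Fix a large integer $j$ and put $N_n=(jF_n(1/j)\wedge j)\mathbf 1_{\{jF_n(1/j)\ge1/j\}}$. By concavity, $F_n(w)\ge N_n(w\wedge j^{-1})$. Induction gives $V_n(v)\wedge j^{-1}\ge(v\wedge j^{-1})\min_{0\le k\le n}N_{k+1}\cdots N_n$. After reversing the order of the factors, we get for some $c_j>0$
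\[
P^ng(v)\ge c_j\,\E\min_{0\le k\le n}(N_1\cdots N_k)^p .
\]
Let $t_j$ minimize the smooth function $\phi_j(t)=\E[N_1^t;N_1>0]$ over $[0,p]$. Tilt the law of each $N_n$ by $N_n^{t_j}\mathbf 1_{\{N_n>0\}}/\phi_j(t_j)$, and write $\hat\E$ for the new expectation. Then $\hat S_k=\log(N_1\cdots N_k)$ has bounded steps with mean $m=\phi_j'(t_j)/\phi_j(t_j)$, and
\[
P^ng(v)\ge c_j\,\phi_j(t_j)^n\,\hat\E\exp\Big(p\min_{k\le n}\hat S_k-t_j\hat S_n\Big).
\]
If $m>0$ then $t_j=0$, and if $m<0$ then $t_j=p$. Thus $p(m\wedge0)-t_jm=0$. By Jensen's inequality and the law of large numbers, the last expectation is at least $\e^{-o(n)}$. Finally, the continuous functions $\phi_j$ increase to $\phi$ on the compact set $[0,p]$, so $\phi_j(t_j)\uparrow\min_{[0,p]}\phi$. This proves \eqref{lowp}.
\end{proof}

In the next two lemmas we fix $s\in(0,\theta]$, $g\in\cC_s$ and $v\in(0,\infty]$, and put
\begin{equation}\label{Wdef}
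W_n=\e^{-sS_n}g(V_n(v)),\qquad b_n=\E_sW_n=\phi(s)^{-n}P^ng(v).
\end{equation}
By Lemma \ref{lower}, $b_n\ge\e^{-o(n)}$. As a consequence, weighting the environment by $W_n$ does not change the frequency of any finite pattern.

\begin{lemma}\label{pattern}
Let $D\subset\cC^l$ be measurable, and let $D_j$ be the event $\{(F_{j+1},\dots,F_{j+l})\in D\}$. If $\Q_s(D_0)>0$, then
\[
\frac1n\sum_{j=1}^{n-l}\E_s[W_n\mid D_j]\sim b_n,\qquad n\to\infty .
\]
\end{lemma}

\begin{proof}
The left side is $\E_s[W_nJ_n]$, where $J_n=(n\Q_s(D_0))^{-1}\sum_{j=1}^{n-l}\mathbf 1_{D_j}$ is uniformly bounded. Fix $\eta>0$ and let $E_n=\{|J_n-1|>\eta\}$. It suffices to prove that $\E_s[W_n;E_n]=o(b_n)$.

Splitting the sum in $J_n$ according to $j$ modulo $l$ gives $l$ sums of i.i.d.\ indicators. Hence $\Q_s(E_n)\le C\e^{-cn}$ for some $c>0$. For $p\in(s/2,s)$, \eqref{Vbound} and \eqref{gup} give
\[
W_n\le C_p\,F_1(\infty)^p\e^{-sX_1}\,\e^{-(s-p)(S_n-S_1)} .
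\]
The event $E_n$ does not involve $F_1$. By independence and the Cauchy--Schwarz inequality,
\[
\E_s[W_n;E_n]\le C_p\,\frac{\E F(\infty)^p}{\phi(s)}\Big(\frac{\phi(2p-s)}{\phi(s)}\Big)^{(n-1)/2}\Q_s(E_n)^{1/2}.
\]
For $p$ close to $s$ this decays exponentially, so it is $o(b_n)$.
\end{proof}

\begin{lemma}\label{exchange}
Let $\eps>0$ and let $q\ge1$ be an integer. Suppose that for some $k\ge1$ and $x\in\mathbb R$,
\begin{equation}\label{blocks}
\P(|S_k-x|<\eps)>0\qquad\text{and}\qquad\P(|S_{k+q}-x|<\eps)>0 .
\end{equation}
Then $\limsup_n|\log(b_{n+q}/b_n)|\le4\eps$.
\end{lemma}

\begin{proof}
For $i\in\{k,k+q\}$, let $A_i$ be the set of tuples $(F_1,\dots,F_i)$ with $|S_i-x|<\eps$ and $V_i(\delta)\ge\delta\e^{x-\eps}$. Since $V_i(\delta)/\delta\uparrow\e^{S_i}$ as $\delta\downarrow0$, we can fix $\delta>0$ such that both sets have positive probability. On $A_i$, concavity gives
\begin{equation}\label{almostlinear}
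\e^{x-\eps}w\le V_i(w)\le\e^{x+\eps}w,\qquad 0\le w\le\delta .
\end{equation}
Since $\P(X<0)>0$, by \eqref{Vbound} there is $m\ge1$ such that the set $R$ of tuples $(F_1,\dots,F_m)$ with $V_m(\infty)\le\delta$ has positive probability. Put $l=m+k$, $D=R\times A_k$ and $D'=R\times A_{k+q}$.

Fix $1\le j\le n-l$. We couple $(F_1,\dots,F_n)$ under $\Q_s(\cdot\mid D_j)$ with $(F_1,\dots,F_{n+q})$ under $\Q_s(\cdot\mid D_j')$ so that the first $j+m$ maps agree and the last $n-j-l$ maps agree. The two middle blocks, of lengths $k$ and $k+q$, then receive the same input, which is at most $\delta$. By \eqref{almostlinear} their outputs differ by a factor of at most $\e^{2\eps}$. By \eqref{conc} this is still true after the remaining maps and $g$ have been applied. The two sums $S_n$ and $S_{n+q}$ differ by at most $2\eps$. Therefore
\[
\e^{-4\eps}\,\E_s[W_n\mid D_j]\le\E_s[W_{n+q}\mid D_j']\le\e^{4\eps}\,\E_s[W_n\mid D_j].
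\]
Sum over $j$ and apply Lemma \ref{pattern} to $D$ and to $D'$.
\end{proof}

\begin{proposition}\label{ratio}
Assume one of the following:
\begin{itemize}
\item[\rm(i)] $X$ is non-lattice, $s\in(0,\theta]$ and $g\in\cC_s$;
\item[\rm(ii)] $s=\theta=1$, $g\in\cC$ and $g'(0)<\infty$.
\end{itemize}
Then $P^{n+1}g(v)/P^ng(v)\to\phi(s)$ for every $v\in(0,\infty]$.
\end{proposition}

\begin{proof}
Fix $x_0$ in the support of $X$. The sums $\sum_{i=1}^k(x_i-x_i')$, with $k\ge1$ and all $x_i,x_i'$ in this support, form a nontrivial subgroup $\mathbb G$ of $\mathbb R$. If such a sum is at distance less than $\eps$ from $qx_0$, then \eqref{blocks} holds with $x=\sum_ix_i$.

(i) Here $\mathbb G$ is dense. So Lemma \ref{exchange} applies with $q=1$ and every $\eps>0$.

(ii) The group $\mathbb G$ contains $d\mathbb Z$ for some $d>0$. Hence for every $\eps>0$ there is some $q\ge1$ for which \eqref{blocks} holds. Let $\bar g(w)=\E F(w)$. Then $\bar g(w)\le\rho w$, and $\bar g\in\cC_1$ by Proposition \ref{dual}(b). Put $a_n=\E V_n(v)=P^{n-1}\bar g(v)$ for $n\ge1$. The sequence $\rho^{-n}a_n$ is nonincreasing, so Lemma \ref{exchange} for $\bar g$ gives
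\[
\liminf_n\frac{a_{n+1}}{\rho a_n}\ge\liminf_n\frac{a_{n+q}}{\rho^qa_n}\ge\e^{-4\eps}.
\]
Thus $a_{n+1}/a_n\to\rho$. For $\delta>0$ we have $\bar g(\delta)/\delta<\rho$ by Proposition \ref{dual}(c), and by concavity
\[
\big(\rho-\bar g(\delta)/\delta\big)\,\E[V_n(v);V_n(v)>\delta]\le\rho a_n-a_{n+1}=o(a_n).
\]
Since $w\mathbf 1_{\{w\le\delta\}}g(\delta)/\delta\le g(w)\le g'(0)w$ and $\delta$ is arbitrary, $P^ng(v)\sim g'(0)a_n$. The claim follows.
\end{proof}

\subsection{Uniqueness of the eigenfunction}\label{secunique}

Throughout this subsection $s\in(0,\theta]$ and $r=\phi(s)<1$, and we assume that \emph{$X$ is non-lattice or $s=1$}. For any random time $T$ with values in $\{0,1,\dots,\infty\}$,
\begin{equation}\label{geom}
\E r^{-T}=1+(r^{-1}-1)\sum_{n\ge0}r^{-n}\P(T>n).
\end{equation}

\begin{lemma}\label{passage}
Let $T_x=\inf\{n:S_n<-x\}$. Then $\E r^{-T_x}\le C\e^{sx}$ for all $x\ge0$.
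\end{lemma}

\begin{proof}
Change measure and split the path at the first time it attains its minimum over $[0,n]$. This gives
\[
\sum_{n\ge0}r^{-n}\P(T_x>n)=\sum_{n\ge0}\E_s[\e^{-sS_n};T_x>n]=\int_{[0,x]}\e^{sy}\,\mathcal U_-(\d y)\int_{[0,\infty)}\e^{-sy}\,\mathcal U_+(\d y).
\]
Here $\mathcal U_-$ is the renewal measure of the strict descending ladder heights under $\Q_s$, and $\mathcal U_+(\d y)=\sum_{m\ge0}\Q_s(S_1,\dots,S_m\ge0,\,S_m\in\d y)$. By time reversal, $\mathcal U_+$ is the renewal measure of the weak ascending ladder heights, which may be defective. Since $X$ is not constant, both measures give uniformly bounded mass to unit intervals. Now use \eqref{geom}.
\end{proof}

For $0<\eps\le v<\infty$ let $\tau=\tau(v,\eps)=\inf\{n:V_n(v)<\eps\}$. By \eqref{Vbound}, $1\le\tau\le T_{\log(v/\eps)}$. Suppose that $h\in\cC$ and $Ph=rh$. Then $r^{-n}h(V_n(v))$ is a martingale. Moreover $h$ is bounded, and $r^{-n}\P(\tau>n)\to0$ by Lemma \ref{passage}. Optional stopping therefore gives
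\begin{equation}\label{stop}
h(v)=\E\big[r^{-\tau}h(V_\tau(v))\big]\le h(\eps)\,\E r^{-\tau}\le C(v/\eps)^sh(\eps).
\end{equation}

\begin{lemma}\label{regvar}
If $h\in\cC$ and $Ph=rh$, then $h(\eps a)/h(\eps)\to a^s$ as $\eps\downarrow0$, uniformly in $a\in[0,1]$.
\end{lemma}

\begin{proof}
By \eqref{conc} and concavity, every sequence $\eps\downarrow0$ has a subsequence along which $h(\eps\,\cdot)/h(\eps)$ converges locally uniformly on $(0,\infty)$. The limit $h_*$ is positive and concave, and $h_*(1)=1$. We have $F(\eps a)/\eps\to a\e^X$, and $h(F(\eps a))/h(\eps)\le1+Ca^s\e^{sX}$ by \eqref{stop}. Dominated convergence gives $\E h_*(a\e^X)=rh_*(a)$. So the continuous function $\ell(y)=\e^{-sy}h_*(\e^y)$ satisfies
\[
\ell(0)=1,\qquad \ell(y)=\E_s\ell(y+X),\qquad \ell(y')\le C\ell(y)\quad\text{for }y'\ge y,
\]
where the inequality comes from \eqref{stop}. In particular $\ell\le C$ on $[0,\infty)$. For $x>0$, the time $T_x$ is finite $\Q_s$-a.s.\ by \eqref{drift}. Since $\ell(S_n)$ is a positive $\Q_s$-martingale,
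\[
\ell(-x)\le C\,\E_s\ell(S_{T_x})\le C\ell(0)=C .
\]
Thus $\ell$ is bounded.

The Choquet--Deny theorem \cite{CD} states that a bounded continuous solution of $\ell(y)=\E_s\ell(y+X)$ has every point of the support of $X$ as a period. If $X$ is non-lattice, this makes $\ell$ constant. If $s=1$, then $\ell$ has a nonzero period and is nonincreasing, because $h_*$ is concave and positive. So $\ell$ is constant in this case too. Hence $h_*(a)=a^s$ for every subsequential limit. The convergence is uniform on $[0,1]$ because the functions are monotone and the limit is continuous.
\end{proof}

\begin{proposition}\label{unique}
Up to a constant factor, there is at most one $h\in\cC$ with $Ph=rh$.
\end{proposition}

\begin{proof}
Fix $v\in(0,\infty)$. For $\eps\le v\wedge1$ and $\tau=\tau(v,\eps)$, put
\[
m_\eps(v)=\E\big[r^{-\tau}(V_\tau(v)/\eps)^s\big].
\]
Choose $\delta\in(0,1)$ with $\P(F(1)<\delta)\le(1-r)/2$. On $\{\tau>n\}$ we have $V_{n+1}(v)\ge F_{n+1}(\eps)\ge\eps F_{n+1}(1)$. Hence, by \eqref{geom},
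\[
\E[r^{-\tau};V_\tau(v)<\delta\eps]\le\frac{1-r}2\sum_{n\ge0}r^{-n-1}\P(\tau>n)\le\frac12\,\E r^{-\tau}.
\]
Since $\E r^{-\tau}<\infty$, it follows that $m_\eps(v)\ge\frac12\delta^s\,\E r^{-\tau}$. The equality in \eqref{stop} and Lemma \ref{regvar} now give
\[
\Big|\frac{h(v)}{h(\eps)}-m_\eps(v)\Big|\le\sup_{0\le a\le1}\Big|\frac{h(\eps a)}{h(\eps)}-a^s\Big|\;\E r^{-\tau}=o(m_\eps(v)),\qquad\eps\downarrow0 .
\]
Therefore $h(v)/h(1)=\lim_{\eps\downarrow0}m_\eps(v)/m_\eps(1)$, and the right side does not involve $h$.
\end{proof}

\begin{corollary}\label{compact}
Let $h^{(n)}\in\cC$ satisfy $h^{(n)}(\infty)=1$ and $Ph^{(n)}(v)/h^{(n)}(v)\to r$ for every $v\in(0,\infty]$. Then there is a unique $h_s\in\cC$ with $Ph_s=rh_s$ and $h_s(\infty)=1$, and $h^{(n)}\to h_s$ pointwise.
\end{corollary}

\begin{proof}
Every subsequence has a further subsequence that converges on $(0,\infty)$ to a concave nondecreasing function $h$ with values in $[0,1]$. Since $0<F(v)<\infty$ for all $v\in(0,\infty]$, bounded convergence gives
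\[
\E h(F(v))=rh(v)\quad(0<v<\infty),\qquad\quad\E h(F(\infty))=r .
\]
Letting $v\uparrow\infty$ in the first identity and comparing with the second, we get $h(v)\to1$. Letting $v\downarrow0$, we get $h(0+)=rh(0+)$, so $h(0+)=0$. Thus $h\in\cC$, and Proposition \ref{unique} identifies it.
\end{proof}

\subsection{The conditional limits}\label{seclimits}

\begin{lemma}\label{tauber}
For $s\in(0,\theta]$, we have $\mu\in\cD_s$ if and only if $g_\mu\in\cC_s$.
\end{lemma}

\begin{proof}
Write $\bar\mu(x)=\mu((x,\infty))$ and $J(x)=\int_0^x\bar\mu(y)\,\d y$. Since $\frac12(1\wedge zv)\le g_z(v)\le1\wedge zv$, the function $g_\mu(v)$ is within a factor $2$ of $\int(1\wedge zv)\,\mu(\d z)=vJ(1/v)$. In particular $\bar\mu(x)\le2g_\mu(1/x)$, and $g_\mu(v)\le v^p\int z^p\mu(\d z)$ for $0<p\le1$. This settles the case $s=\theta$.

For $s<\theta$, the condition $g_\mu\in\cC_s$ means that $J(x)=x^{1-s+o(1)}$. Since $s<1$, this follows from $\bar\mu(x)=x^{-s+o(1)}$. For the converse, use
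\[
x^{-1-\eta}\big(J(x^{1+\eta})-J(x)\big)\le\bar\mu(x)\le J(x)/x,\qquad x>1,
\]
and let $x\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\begin{proposition}\label{conv}
Suppose that $s$ and $g=g_\mu$ satisfy {\rm(i)} or {\rm(ii)} of Proposition \ref{ratio}. Then $h_s=g_{\nu_s}$ for a QSD $\nu_s$ with $\P^{\nu_s}(Z_t>0)=\phi(s)^t$, and $\mu_t\to\nu_s$ in total variation.
\end{proposition}

\begin{proof}
By \eqref{duality}, Proposition \ref{ratio} and Corollary \ref{compact}, $g_{\mu_n}\to h_s$. Since $h_s(0+)=0$ and $h_s(\infty)=1$, the continuity theorem shows that $\mu_n$ converges weakly to a probability measure $\nu_s$ on $(0,\infty)$ with $g_{\nu_s}=h_s$. Let $K_t(z,\cdot)=\P^z(Z_t\in\cdot\,,Z_t>0)$ and $r=\phi(s)$. By \eqref{duality}, the equation $Ph_s=rh_s$ means that $\nu_sK_1=r\nu_s$. For a GWRE the proof is complete, because weak convergence on the integers implies convergence in total variation.

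Consider a CBLRE. By \eqref{laplace}, given $\xi$, the law of $Z_1$ started from $z+z'$ is the convolution of its laws started from $z$ and from $z'$. The second of these gives mass $\e^{-z'F(\infty)}$ to $0$, and $\E\e^{-z'F(\infty)}\to1$ as $z'\downarrow0$. So $z\mapsto K_1(z,\cdot)$ is continuous in total variation. By the Skorokhod representation, $\mu_nK_1\to\nu_sK_1$ in total variation, and hence $\mu_{n+1}\to\nu_s$ in total variation.

Next, $(\nu_sK_t)K_1=r\,\nu_sK_t$, so Proposition \ref{unique} gives $\nu_sK_t=c(t)\nu_s$ for some $c(t)$. The function $c$ is multiplicative and nonincreasing with $c(1)=r$, so $c(t)=r^t$. Finally,
\[
\sup_{0\le t\le1}\|\mu_nK_t-r^t\nu_s\|_{\rm TV}\le\|\mu_n-\nu_s\|_{\rm TV}\to0 .
\]
Since $\mu_{n+t}$ is the normalization of $\mu_nK_t$, this gives convergence along all real times.
\end{proof}

We turn to the converse statements.

\begin{lemma}\label{limit}
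In this lemma, replace \eqref{sub} by the weaker assumption $\P^1(Z_1=0)>0$. Suppose that $\mu_n$ converges weakly to a probability measure $\nu'$ on $(0,\infty)$. Then there is $r$ with $\rho\le r<1$ such that $Pg_{\nu'}=rg_{\nu'}$ and $(P^ng_\mu(1))^{1/n}\to r$.
\end{lemma}

\begin{proof}
By \eqref{duality}, $Pg_{\mu_n}=r_ng_{\mu_{n+1}}$, where
\[
r_n=\frac{\P^\mu(Z_{n+1}>0)}{\P^\mu(Z_n>0)}=\E g_{\mu_n}(F(\infty))\longrightarrow r:=\E g_{\nu'}(F(\infty))=\P^{\nu'}(Z_1>0)\in(0,1).
\]
Hence $Pg_{\nu'}=rg_{\nu'}$ and $(P^ng_\mu(1))^{1/n}\to r$. Lemma \ref{lower} gives $r\ge\rho$.
\end{proof}

\begin{proposition}\label{necessary}
Let $X$ be non-lattice, $s\in(0,\theta]$ and $g\in\cC$. If $(P^ng(1))^{1/n}\to\phi(s)$, then $g\in\cC_s$.
\end{proposition}

\begin{proof}
Let $p\in(0,s)$, so that $\phi(p)>\phi(s)$. The set $\cD_p$ is not empty, so $h_p$ exists by Proposition \ref{conv}. Let $\tau=\tau(1,\eps)$. Since $g(\eps)\P(\tau>n)\le P^ng(1)$, \eqref{stop} and \eqref{geom} give
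\[
\frac{h_p(1)}{h_p(\eps)}\le\E\phi(p)^{-\tau}\le\sum_{n\ge0}\phi(p)^{-n-1}\P(\tau>n)\le\frac1{g(\eps)}\sum_{n\ge0}\phi(p)^{-n-1}P^ng(1)\le\frac C{g(\eps)} .
\]
Lemma \ref{regvar} implies $h_p(\eps)=\eps^{p+o(1)}$. Hence $\liminf_{v\downarrow0}\log g(v)/\log v\ge s$, and \eqref{gup} holds. If $s=\theta$ we are done.

Let $s<\theta$, so that $m:=-\E_sX>0$. If $g\notin\cC_s$, there are $\eps>0$ and $v_i\downarrow0$ with $g(v_i)\le v_i^{s+\eps}$. Take $n=n_i=\lfloor m^{-1}\log(1/v_i)\rfloor$ and $\eta=\eps m/3$, and define $W_n$ and $b_n$ by \eqref{Wdef} with $v=1$. On the event $\{|S_n+mn|\le\eta n\}$, \eqref{conc} and \eqref{Vbound} give
\[
W_n\le\e^{-sS_n}g(\e^{S_n})\le C\e^{2\eta n}v_i^{-s}g(v_i)\le C\e^{-\eta n}.
\]
The complementary event has exponentially small $\Q_s$-probability, because $\phi$ is finite near $s$. By \eqref{gup}, $\E_sW_n^2\le C_p^2(\phi(2p-s)/\phi(s))^n$ for all $p\in(s/2,s)$. So by the Cauchy--Schwarz inequality the complementary event also makes an exponentially small contribution to $b_n$. Thus $\limsup_ib_{n_i}^{1/n_i}<1$, which contradicts the hypothesis.
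\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $g_z'(0)=z<\infty$, we have $g_z\in\cC_\theta$. Apply Proposition \ref{conv} with $\mu=\delta_z$ and $s=\theta$. The limit $\nu=\nu_\theta$ is determined by $h_\theta$, so it does not depend on $z$. Each equation in \eqref{funct} is equivalent to $Pg_\nu=\rho g_\nu$, so uniqueness follows from Proposition \ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qsd}]
Each $\cD_s$ is nonempty. Lemma \ref{tauber} and Proposition \ref{conv} give the existence of $\nu_s$ and the convergence for $\mu\in\cD_s$. Conversely, suppose that $\mu_t$ converges weakly to a probability measure $\nu'$ on $(0,\infty)$. This includes the case where $\mu=\nu'$ is a QSD. The number $r$ in Lemma \ref{limit} equals $\phi(s)$ for a unique $s\in(0,\theta]$. Then $\nu'=\nu_s$ by Proposition \ref{unique}, and $\mu\in\cD_s$ by Proposition \ref{necessary} and Lemma \ref{tauber}.
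\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
Solving \eqref{ode} gives
\[
u_n(\lambda)=\e^{\xi_n}\Big(\lambda^{-\beta}+c\beta\int_0^n\e^{\beta(\xi_n-\xi_t)}\d t\Big)^{-1/\beta}.
\]
By \eqref{laplace} and \eqref{duality}, $u_n(\lambda)$ and $V_n(\lambda)$ have the same Laplace transform, hence the same law. A change of measure and time reversal yield
\[
k_n(\lambda):=\phi(s)^{-n}\,\E V_n(\lambda)^s=\E_s\Big[\Big(\lambda^{-\beta}+c\beta\int_0^n\e^{\beta\xi_t}\d t\Big)^{-s/\beta}\Big].
\]
For $n\ge1$ we have $k_n\in\cC$ by Proposition \ref{dual}(b), and $Pk_n=\phi(s)k_{n+1}$. For $s<\theta$ we have $\E_s\xi_1<0$, so $I<\infty$ $\Q_s$-a.s. Hence $k_n$ decreases to the positive function $k(\lambda)=\E_s[(\lambda^{-\beta}+I)^{-s/\beta}]$. Thus $k\in\cC$ and $Pk=\phi(s)k$, so $h_s=k/k(\infty)$. This is \eqref{formula}. For the last claim, apply Corollary \ref{compact} with $r=\rho$ and $h^{(n)}=h_{s_n}$, where $s_n\uparrow\theta$.
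\end{proof}

\subsection{The weakly subcritical regime in a lattice environment}\label{seclattice}

We now work under the assumptions of Theorem \ref{lattice}. Let $X\in a+d\mathbb Z$ a.s., with $d$ maximal. Since $\theta$ is an interior minimum of $\phi$, under $\Q_\theta$ the variable $X$ is centered and has exponential moments near $0$. For $x,w\ge0$ put
\[
q_n(x,w)=\Q_\theta\Big(x+S_n=w,\ x+\min_{0\le k\le n}S_k\ge0\Big).
\]
We use the conditioned local limit theorem of Grama and Xiao \cite[Theorem 3.1]{GX}, which holds for every centered lattice walk with $2+\delta$ moments, in the following form. There are a constant $c_*>0$ and functions $H,\check H$ on $[0,\infty)$, with $H(x)\sim\check H(x)\sim x$ as $x\to\infty$, such that
\begin{gather}
q_n(x,w)\le C(1+x)(1+w)(n+1)^{-3/2}\qquad\text{for all }n,x,w\ge0,\label{llt1}\\
n^{3/2}q_n(x,w)-c_*H(x)\check H(w)\to0\qquad\text{as }n\to\infty.\label{llt2}
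\end{gather}
The convergence is uniform over bounded $x,w\ge0$ with $w-x\in na+d\mathbb Z$.

\begin{lemma}\label{Lambda}
For all small $\kappa>0$ there is a function $\Lambda\ge1$ of $F$ with $\E_\theta\Lambda^2<\infty$ such that
\[
F(\infty)^\kappa\le\Lambda\qquad\text{and}\qquad 1-\frac{F(v)}{\e^Xv}\le\Lambda\,(\e^Xv)^\kappa\quad\text{for all }v>0 .
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the smallest number in $[1,\infty]$ for which both inequalities hold. For a CBLRE, $1\wedge\bar\psi(\lambda)\le C\lambda^\kappa$ for all $\lambda>0$ when $\kappa$ is small. So \eqref{Fexp} and \eqref{Finf} give $\Lambda\le C\exp(\kappa\sup_{t\le1}|\xi_t|)$. This is in $L^2(\Q_\theta)$ for small $\kappa$, by Doob's inequality.

For a GWRE, $F(v)\ge\e^Xv-f''(1)v^2/2$ for $v\le1$. Hence $1-F(v)/(\e^Xv)\le1\wedge\big((1+\e^{-X}f''(1))v\big)$ for all $v>0$. Thus $\Lambda\le1+(\e^{-X}+\e^{-2X}f''(1))^\kappa$, and H\"older's inequality gives $\E[\e^{\theta X}\Lambda^2]<\infty$ for small $\kappa$.
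\end{proof}

Fix such a $\kappa$ with $2\kappa\le\theta\wedge(1-\theta)$, and let $\Lambda_n$ correspond to $F_n$. Define
\[
\chi(w)=\e^{-\theta w}\big(1-\exp(-\e^w)\big)\le\e^{-2\kappa|w|},\qquad \Pi(u)=\sum_{j\in\mathbb Z}\chi(u+jd).
\]
The function $\Pi$ is positive, continuous and $d$-periodic. It is not constant, because for $\zeta=\theta+2\pi\mathrm i/d$,
\begin{equation}\label{fourier}
\int_0^d\Pi(u)\,\e^{-2\pi\mathrm iu/d}\,\d u=\int_0^\infty t^{-\zeta-1}(1-\e^{-t})\,\d t=\frac{\Gamma(1-\zeta)}{\zeta}\ne0 .
\end{equation}
The next result shows that $\Pi$ appears in the transform of $Z_n$ when the initial state is large and the argument is small.

\begin{proposition}\label{periodic}
Let
\[
\Psi_n(x,y)=n^{3/2}\rho^{-n}\e^{-\theta(x-y)}\,\E\big[1-\exp\big(-\e^xV_n(\e^{-y})\big)\big].
\]
If $x=N+O(1)$ and $y=N+O(1)$ depend only on $N$, then
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\big|N^{-2}\Psi_n(x,y)-c_*\Pi(x-y+na)\big|=0 .
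\]
\end{proposition}

\begin{proof}
Let $N$ be large, and put
\[
Y_k=x+S_k,\qquad L=\min_{0\le k\le n}Y_k,\qquad \Delta=Y_n-y,\qquad K=\sqrt N .
\]
Compose the maps in reverse order: let $w_n=\e^{-y}$ and $w_k=F_{k+1}(w_{k+1})$ for $0\le k<n$. Then $w_0$ has the law of $V_n(\e^{-y})$, so
\[
\Psi_n(x,y)=n^{3/2}\,\E_\theta\,\Xi,\qquad \Xi=\e^{-\theta\Delta}\big(1-\exp(-\e^xw_0)\big).
\]

\emph{Pathwise bounds.} We have $\e^xw_0=\e^\Delta\prod_{k<n}\alpha_k$, where $\alpha_k=w_k/(\e^{X_{k+1}}w_{k+1})\in(0,1]$. In particular $\Xi\le\chi(\Delta)$. Since $\e^{X_{k+1}}w_{k+1}\le\e^{\Delta-Y_k}$, Lemma \ref{Lambda} gives $1-\alpha_k\le\Lambda_{k+1}\e^{\kappa(\Delta-Y_k)}$. By \eqref{conc} and the inequality $\prod\alpha_k\ge1-\sum(1-\alpha_k)$,
\begin{equation}\label{Xilow}
\Xi\ge\mathbf 1_{\{L\ge K\}}\chi(\Delta)-\mathbf 1_{\{L\ge K\}}\e^{-\kappa|\Delta|}\sum_{k=0}^{n-1}\Lambda_{k+1}\e^{-\kappa Y_k}.
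\end{equation}
On the other hand, $\e^xw_0\le\e^{Y_k}w_k$ and $w_k^\kappa\le\Lambda_{k+1}$ for $0\le k\le n$. (For $k=n$ use $w_n\le1$.) Hence
\[
\Xi\le\e^{-\theta\Delta}(1\wedge\e^\Delta)^{1-\kappa}(\e^xw_0)^\kappa\le\e^{-\kappa|\Delta|}\Lambda_{k+1}\e^{\kappa Y_k}
\]
for each such $k$. Using this at a time of the minimum, we get
\begin{equation}\label{Xiup}
\Xi\le\mathbf 1_{\{L\ge-K\}}\chi(\Delta)+\e^{-\kappa|\Delta|}\sum_{k=0}^n\Lambda_{k+1}\e^{\kappa Y_k}\mathbf 1_{\{Y_k=L<-K\}}.
\end{equation}

\emph{The error terms.} We claim that for real $l\le x$ and integers $j\ge0$,
\begin{equation}\label{error}
n^{3/2}\sum_{k=0}^n\E_\theta\big[\Lambda_{k+1}\e^{-\kappa|\Delta|};\,L\ge l,\ Y_k-l\in[j,j+1)\big]\le C(1+x-l)(1+|y-l|)(1+j)^2 .
\end{equation}
For $k<n$, apply the Markov property at times $k$ and $k+1$. By \eqref{llt1}, the path up to time $k$ contributes at most $C(1+x-l)(1+j)(k+1)^{-3/2}$. Again by \eqref{llt1}, the rest of the path contributes at most
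\[
C\,\E_\theta[\Lambda(2+j+|X|)]\,(1+|y-l|)\,(n-k)^{-3/2}.
\]
For $k=n$ the first bound suffices, since $\Lambda_{n+1}$ is independent of the path. Now \eqref{error} follows from $\sum_{k<n}(k+1)^{-3/2}(n-k)^{-3/2}\le Cn^{-3/2}$.

For the last term of \eqref{Xilow}, take $l=K$ in \eqref{error} and sum over $j\ge0$ with weights $\e^{-\kappa(K+j)}$. For the last term of \eqref{Xiup}, take $j=0$ and $l=-K-i$, and sum over $i\ge1$ with weights $\e^{-\kappa(K+i-1)}$. In both cases the expectation, multiplied by $n^{3/2}$, is at most $CN^2\e^{-\kappa K}=o(N^2)$, uniformly in $n$.

\emph{The main terms.} For $l=\pm K$,
\[
N^{-2}n^{3/2}\,\E_\theta[\chi(\Delta);L\ge l]=\sum_{\substack{w\in x-y+na+d\mathbb Z\\ w\ge l-y}}\chi(w)\,N^{-2}n^{3/2}q_n(x-l,\,y-l+w).
\]
By \eqref{llt1}, the factor multiplying $\chi(w)$ is at most $C(1+|w|)$. By \eqref{llt2}, it tends to $c_*$, uniformly for bounded $w$, as $n\to\infty$ and then $N\to\infty$. Since $\chi$ decays exponentially, the sum differs from $c_*\Pi(x-y+na)$ by a quantity that vanishes in this double limit.
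\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Suppose that a probability measure $\nu'$ on $(0,\infty)$ is the weak limit \eqref{yaglom} for all integers $z\ge1$. By \eqref{duality}, $P^ng_z(v)\sim\P^z(Z_n>0)\,g_{\nu'}(v)$. Hence, for all integers $z,z'\ge1$ and all $v,v'>0$,
\begin{equation}\label{cross}
\lim_{n\to\infty}\frac{P^ng_z(v)\,P^ng_{z'}(v')}{P^ng_z(v')\,P^ng_{z'}(v)}=1 .
\end{equation}
In both models
\[
1-\e^{-zw}\le g_z(w)\le(1+1/z)(1-\e^{-zw}),\qquad w\ge0 .
\]
For a GWRE this follows from $0\le\e^{-t}-(1-t/z)^z\le t^2\e^{-t}/z$ for $0\le t\le z$, together with $t^2\le\e^t-1$. So $P^ng_z(v)$ equals $n^{-3/2}\rho^n(zv)^\theta\,\Psi_n(\log z,-\log v)$ up to a factor in $[1,1+1/z]$.

Fix $u,u'\in\mathbb R$. In \eqref{cross} take $z'=\lceil z\e^u\rceil$, $v=1/z$ and $v'=\e^{u'}/z$. The factors $n^{-3/2}\rho^n(zv)^\theta$ cancel. Let $n\to\infty$ along a sequence on which $na\to0$ modulo $d$, and then let $N=\log z\to\infty$. Proposition \ref{periodic} gives
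\[
\Pi(0)\,\Pi(u+u')=\Pi(u)\,\Pi(u').
\]
Thus $\log(\Pi/\Pi(0))$ is additive and bounded, so it vanishes. This contradicts \eqref{fourier}.
\end{proof}

\end{document}
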